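\documentclass[aps,pra,preprint]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\eps}{\epsilon}
\newcommand{\J}{\mathsf{J}}

\begin{document}

\title{Reversal and saturation of the van der Waals torque induced by a magnetic field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the van der Waals torque between a doped semiconductor and a birefringent crystal can be reversed by changing only the strength of an in-plane magnetic field. The cause is the Hall response of the carriers, which competes with the field-induced birefringence. In the nonretarded regime we treat the field and both anisotropies to all orders. For a cold, clean semiconductor in a weak field, the torque is exactly $-1/2$ of the value given by the birefringence alone. In a strong field it has the opposite direction and saturates. If the crystal and the gap are at most three times as polarizable as the semiconductor lattice, as measured by their permittivities, no field produces a torque larger than the saturation value. We bracket the reversal field and find a temperature above which there is no reversal. We also derive the weak-field torque with retardation and polarization conversion. It changes sign with the separation $L$ and decays as $L^{-4}$.
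\end{abstract}

\maketitle

\section{Introduction}

Fluctuations of the electromagnetic field couple neutral bodies. Casimir \cite{Casimir} obtained the interaction of ideal mirrors, and Lifshitz \cite{Lifshitz} expressed that of real materials through their dielectric functions. For anisotropic plates the energy also depends on their relative orientation. The resulting torque was calculated by Parsegian and Weiss \cite{Parsegian} and, with retardation, by Barash \cite{Barash}. Munday \emph{et al.} \cite{Munday} estimated it for specific crystals, and it was observed in 2018 \cite{Somers}.

Esquivel-Sirvent, Cocoletzi and Palomino-Ovando \cite{ECP} proposed to switch on this torque with a magnetic field parallel to an InSb plate that faces calcite. They inserted the diagonal components of the magnetoplasma tensor into Barash's formula for weak anisotropy, and found a torque that grows steadily with the field. That formula does not contain the off-diagonal, or Hall, component of the tensor. The Hall component is linear in the field $B$, so its square is of the same order as the induced birefringence.

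Off-diagonal components have been kept in other settings. Lindel \emph{et al.} \cite{Lindel} derived the nonretarded energy of two InSb plates, each with its own bias field. They evaluated it numerically and found a torque of period $2\pi$. Forces and torques on an atom near a magnetized plasma were studied in Refs.~\cite{Silveirinha,Gangaraj}. Metalidis and Bruno \cite{Metalidis} considered a ferromagnet facing a uniaxial plate, where competing Kerr effects make the preferred magnetization depend on the distance.

Reversals of the torque are also known. Thiyam \emph{et al.} \cite{Thiyam} found one with distance when the two in-plane permittivities of a plate cross as functions of frequency. Chen and Guo \cite{Chen} found reversals for a nodal-line semimetal. Dai and Jiang \cite{Dai} predicted a field-induced torque between altermagnets. It reverses with the field if one layer has an exchange bias, because the anisotropies of the two layers then change sign at different fields.

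In this paper we solve the configuration of Ref.~\cite{ECP} with the complete dielectric tensor. We prove that the torque reverses as a single uniform field is increased, although there is no bias and neither plate changes the sign of its anisotropy. We also find the largest torque that any field can induce, and the weak-field torque at all separations. We start from the standard scattering formula and from the reflection coefficient used in Refs.~\cite{Lindel,Silveirinha}. All the results are analytic.

\section{Anisotropy and Hall response due to the field}

The semiconductor (medium 1) fills $z>0$, and the field $\mathbf{B}=B\mathbf{b}$ is parallel to its surface. As in Ref.~\cite{ECP}, the carriers obey the local Drude equation. They have density $n_e$, charge of magnitude $e_0$, mass $m$, damping $\gamma$ and cyclotron frequency $\omega_c=e_0B/mc$. The lattice permittivity is $\eps_L$. At the imaginary frequency $\omega=i\zeta$ we define
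\begin{equation}
\chi=\frac{4\pi n_e e_0^2}{m\,\eps_L\,\zeta(\zeta+\gamma)},\qquad
\beta=\frac{\omega_c}{\zeta+\gamma},\qquad
\J\mathbf{E}=\mathbf{b}\times\mathbf{E}.
\end{equation}
The dielectric tensor is then
\begin{equation}
\hat\eps_1/\eps_L=1+\chi(1-\beta\J)^{-1}=1+\chi+g\J+\Delta\J^2,
\label{tensor}
\end{equation}
where
\begin{equation}
\chi_\perp=\frac{\chi}{1+\beta^2},\qquad
g=\beta\chi_\perp,\qquad
\Delta=\beta^2\chi_\perp=\chi-\chi_\perp .
\end{equation}
Its diagonal components along and across the field are $e_\parallel=1+\chi$ and $e_\perp=1+\chi_\perp$, in units of $\eps_L$. The birefringence $\Delta$ is positive at every frequency, and the Hall component satisfies $g^2=\Delta\chi_\perp$.

We measure frequencies in units of $\omega_p=[4\pi n_ee_0^2/m\eps_L(0)]^{1/2}$, and write $u=\zeta/\omega_p$, $\Gamma=\gamma/\omega_p$ and $\Omega_c=\omega_c/\omega_p$. For constant $\eps_L$ we have $\chi=1/[u(u+\Gamma)]$.

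Take the $x$ axis along the in-plane wave vector $\mathbf{k}$, so that $\mathbf{b}=(\cos\varphi,\sin\varphi,0)$. For a potential $\Phi=\exp(ikx-kpz)$, Gauss's law requires $e_\perp p^2=e_\parallel-\Delta t$, with $t=\sin^2\varphi$. The normal displacement at the surface is $D_z=\eps_L\,e\,k\Phi$, where
\begin{equation}
e=R+ig\sin\varphi,\qquad R=\sqrt{e_\perp(e_\parallel-\Delta t)} .
\label{eeff}
\end{equation}
Thus the plate reflects like an isotropic medium of complex permittivity $\eps_Le$, in agreement with Ref.~\cite{Lindel}. We shall use
\begin{equation}
e_\perp\le R\le e_\parallel,\qquad
|e|^2=e_\perp e_\parallel-\Delta t\ \ge\ 1+\chi\chi_\perp .
\label{facts}
\end{equation}

\section{Torque in the nonretarded regime}

A gap of width $L$ and permittivity $\eps_3$ separates the semiconductor from a semi-infinite crystal (medium 2). The crystal has principal permittivities $\eps_a$ and $\eps_b$ in the plane, and $\eps_c$ along the normal. We assume $\Delta_2=\eps_a-\eps_b>0$ at all $\zeta$, which excludes the mechanism of Ref.~\cite{Thiyam}. Let $\theta$ be the angle between the $a$ axis and the field. By symmetry it is enough to take $0<\theta<\pi/2$. A torque $\tau<0$ turns the $a$ axis toward the field, and $\tau>0$ turns it across the field.

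For plates of area $S$ with reflection matrices $r_1$ and $r_2$, the torque is $\tau=-\partial\mathcal{F}/\partial\theta$, where \cite{Lindel,Dai}
\begin{equation}
\mathcal{F}=Sk_BT{\sum_{n\ge0}}'\int\frac{d^2k}{(2\pi)^2}\,
\mathrm{Re}\ln\det\left[1-r_1r_2\exp(-2q_3L)\right].
\label{free}
\end{equation}
The sum is over $\zeta_n=2\pi nk_BT/\hbar$, the prime halves the term $n=0$, and $q_3^2=k^2+\eps_3\zeta^2/c^2$. Without retardation $q_3=k$, and the reflection matrices reduce to
\begin{equation}
r_1=\frac{\eps_Le-\eps_3}{\eps_Le+\eps_3},\qquad
r_2=\frac{\bar\eps-\eps_3}{\bar\eps+\eps_3},\qquad
\bar\eps=\sqrt{\eps_c(\eps_a\cos^2\psi+\eps_b\sin^2\psi)},
\end{equation}
with $\psi=\varphi-\theta$.

Seen from the semiconductor, the gap and the crystal act as one medium of permittivity $\eps_L\eta$, where
\begin{equation}
\eta(\psi)=\frac{\eps_3}{\eps_L}\,
\frac{\bar\eps+\eps_3\tanh x}{\eps_3+\bar\eps\tanh x},\qquad x=kL .
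\label{eta}
\end{equation}
Indeed,
\begin{equation}
1-r_1r_2\exp(-2x)=(e+\eta)\,
\frac{\eps_L\left[1-r_2\exp(-2x)\right]}{\eps_Le+\eps_3}.
\end{equation}
The numerator of the fraction depends only on $\psi$, and the denominator only on $\varphi$. After the angular integration, only $\ln|e+\eta|$ contributes to the torque. Its derivative with respect to $\eta$ is
\begin{equation}
F(t,\eta)=\mathrm{Re}\,\frac{1}{e+\eta}=\frac{X}{M},\qquad
X=\eta+R,\qquad M=X^2+g^2t .
\end{equation}

The function $\eta(\psi)$ is even, has period $\pi$, and decreases on $(0,\pi/2)$. We differentiate Eq.~(\ref{free}) with respect to $\theta$, take $\psi$ as the integration variable, and combine $\psi$ with $-\psi$. This gives
\begin{equation}
\frac{\tau}{S}=-\frac{k_BT}{2\pi^2L^2}{\sum_n}'\int_0^\infty x\,dx
\int_0^{\pi/2}d\psi\,|\eta'(\psi)|\int_{t_-}^{t_+}dt\;\partial_tF(t,\eta(\psi)).
\label{torque}
\end{equation}
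Here $t_\pm=\sin^2(\psi\pm\theta)$, so that $t_+-t_-=\sin2\psi\sin2\theta>0$. At $T=0$, $k_BT\sum'$ is replaced by $(\hbar\omega_p/2\pi)\int_0^\infty du$. From Eq.~(\ref{eeff}) and $g^2=\Delta\chi_\perp$,
\begin{equation}
\partial_tF=\frac{\Delta}{2R}\,
\frac{e_\perp(X^2-g^2t)-2\chi_\perp RX}{M^2}.
\label{kernel}
\end{equation}
Both negative terms come from the Hall component. Equations (\ref{torque}) and (\ref{kernel}) involve no expansion in the field or in the anisotropy. All the weights in Eq.~(\ref{torque}) are positive, so inequalities for $\partial_tF$ become inequalities for the torque.

Some results below assume \emph{constant backgrounds}. This means that $\eps_L$, $\eps_3$ and $\eps_{a,b,c}$ do not depend on frequency, which is appropriate when their resonances lie well above $\omega_p$ and $\omega_c$. In that case we write
\begin{equation}
w=(1+\eta)^{-1/2},\qquad G(t)=\int_0^\infty (F-w^2)\,du ,
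\end{equation}
and denote by $w_0$ the infimum of $w$ over $x$ and $\psi$. Since $\eps_L\eta$ lies between $\eps_3$ and $\bar\eps$, we have $w_0^{-2}=1+\max(\eps_3,\sqrt{\eps_a\eps_c})/\eps_L$.

\subsection{Strong fields and the largest torque}

As $\Omega_c\to\infty$, both $\chi_\perp$ and $g$ vanish, and $F$ tends to
\begin{equation}
F_\infty=\frac{1}{\eta+R_\infty},\qquad R_\infty=\sqrt{1+\chi(1-t)} .
\end{equation}
At every field $|F-(1+\eta)^{-1}|\le\min(1,|e-1|)\le\min(1,3\chi/2)$. By dominated convergence, $\tau$ is continuous in $\Omega_c$ and tends to the value $\tau_\infty$ obtained by putting $F_\infty$ in Eq.~(\ref{torque}). Since $F_\infty$ increases with $t$, we have $\tau_\infty<0$.

In Appendix A we prove that
\begin{equation}
|\partial_tF|\le\partial_tF_\infty\qquad\text{whenever }\eta\le3 .
\label{pointwise}
\end{equation}
It follows that if $\eps_3$ and $\eps_{a,b,c}$ do not exceed $3\eps_L$, then
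\begin{equation}
\boxed{\ \sup_B|\tau(B,\theta)|=|\tau_\infty(\theta)|\ }
\label{sup}
\end{equation}
This holds at every angle and temperature, and for any damping, dispersion and strength of the crystal anisotropy.

For constant backgrounds and $T=\Gamma=0$, the frequency integral can be done. The substitution $u=\sqrt{1-t}\,(v^{-1}-v)/2$ gives $G_\infty=-I(\eta)\sqrt{1-t}$, with
\begin{equation}
I(\eta)=w^2\int_0^1\frac{dv}{1+\eta\frac{1-v^2}{1+v^2}}
=\frac{1}{1-\eta^2}\left(1-\frac{\eta\arccos\eta}{\sqrt{1-\eta^2}}\right).
\label{I}
\end{equation}
The last form is continued analytically for $\eta\ge1$. The first form shows that $w^4\le I\le w^2$. The saturation torque is
\begin{equation}
\frac{\tau_\infty}{S}=-\frac{\hbar\omega_p}{4\pi^3L^2}\int_0^\infty x\,dx\int_0^{\pi/2}d\psi\,
|\eta'|\,I(\eta)\left(|\cos(\psi-\theta)|-|\cos(\psi+\theta)|\right).
\label{sat}
\end{equation}
Damping can only reduce its magnitude. To see this, use $\tilde u=\sqrt{u(u+\Gamma)}$ as the variable. The integrand $\partial_tF_\infty>0$ then takes its undamped form, and $du/d\tilde u\le1$.

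\subsection{Weak fields}

At each $u>0$, Eq.~(\ref{kernel}) gives, uniformly in $t$,
\begin{equation}
\lim_{\Omega_c\to0}\frac{\partial_tF}{\Omega_c^2}
=\frac{\chi}{2(u+\Gamma)^2(1+\eta+\chi)^2}\times\frac{1+\eta-\chi}{1+\eta+\chi}.
\label{weakkernel}
\end{equation}
The limit may be taken under the integrals, by Eq.~(\ref{dom}) of Appendix A. The first factor is the result for $g=0$. The second is the Hall correction. It is negative at low frequencies, and for $\Gamma=0$ it vanishes at $u=w$, the frequency of the surface plasmon.

Take constant backgrounds and $T=0$, and let $y^2=(1+\eta)/\chi=u(u+\Gamma)/w^2$. Then
\begin{equation}
\lim_{\Omega_c\to0}\frac{\partial_tG}{\Omega_c^2}=-\frac w2\int_0^\infty\rho(y)H'(y)\,dy,\qquad
\rho=\frac{u}{u+\Gamma}\,\frac{2wy}{\sqrt{\Gamma^2+4w^2y^2}},
\label{rho}
\end{equation}
where
\begin{equation}
H'(y)=\frac{1-y^2}{(1+y^2)^3},\qquad
H(y)=\frac14\left[\arctan y+\frac{y(3+y^2)}{(1+y^2)^2}\right].
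\label{H}
\end{equation}
For $\Gamma=0$ we have $\rho=1$, and the integral equals $H(\infty)=\pi/8$. Hence, to leading order in the field,
\begin{equation}
\frac{\tau}{S}=+\frac{\hbar\omega_p\Omega_c^2\sin2\theta}{64\pi^2L^2}
\int_0^\infty x\,dx\int_0^{\pi/2}d\psi\,\frac{|\eta'|\sin2\psi}{\sqrt{1+\eta}} .
\label{weak}
\end{equation}
If the Hall factor is omitted, $H'$ is replaced by $-(1+y^2)^{-2}$, whose integral is $-\pi/4$. Let $\tau_{\rm bir}$ be the resulting torque of order $\Omega_c^2$, due to the birefringence alone. We find
\begin{equation}
\boxed{\ \lim_{B\to0}\tau/\tau_{\rm bir}=-\tfrac12\ }
\label{half}
\end{equation}
for every crystal and gap medium, with all multiple reflections included. The crystal turns its more polarizable axis across the field, although the semiconductor is more polarizable along it.

This sign survives realistic damping. Both factors in $\rho$ are at most 1, increase with $y$, and decrease with $\Gamma$. At $y=1/3$ and $\Gamma=w/4$ we have $u=0.231w$ and $\rho>0.44$. Also, $H'$ is positive for $y<1$ and negative for $y>1$. With $H(1/3)=0.2904$, $H(1)=0.4463$ and $H(\infty)=0.3927$, we obtain for $\Gamma\le w/4$
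\begin{equation}
\int_0^\infty\rho H'\,dy\ge0.44\,[H(1)-H(\tfrac13)]-[H(1)-H(\infty)]>0.014 .
\end{equation}
Thus $\tau>0$ at weak fields whenever $\Gamma\le w_0/4$.

\subsection{Reversal with the field}

We now combine the two limits. \emph{For constant backgrounds, $T=0$ and $\Gamma\le w_0/4$, the torque is positive in weak fields and negative in strong fields, for every crystal and every $0<\theta<\pi/2$.} By continuity it vanishes at some intermediate field. The Matsubara sum is a Riemann sum for the integral over $u$, so the reversal persists at sufficiently low temperature.

The reversal can be located when $T=\Gamma=0$. Appendix A shows that $\partial_tG<0$ for all $t$ if $0<\Omega_c\le w/3$. Hence $\tau>0$ for $0<\Omega_c\le w_0/3$.

For the other side we work to first order in the anisotropy of the crystal about an isotropic value $\eps_2$, as in Ref.~\cite{ECP}. The field is still arbitrary, and we assume $\eps_2,\eps_3\le3\eps_L$. Equation (\ref{eta}) gives
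\begin{equation}
|\eta'|=2\eta_1\sin2\psi,\qquad
\eta_1=\frac{\Delta_2/4\eps_L}{[\cosh x+(\eps_2/\eps_3)\sinh x]^2}.
\end{equation}
The angular integral in Eq.~(\ref{torque}) becomes
\[
\int_{-\pi/2}^{\pi/2}\sin2\psi\;G(\sin^2(\psi+\theta))\,d\psi
=-2\sin2\theta\int_0^{\pi/2}\cos2\varphi\;G(\sin^2\varphi)\,d\varphi .
\]
An integration by parts leads to
\begin{equation}
\frac{\tau}{S}=-\frac{\hbar\omega_p\sin2\theta}{2\pi^3L^2}\int_0^\infty x\,\eta_1K\,dx,\qquad
K=\int_0^12\sqrt{t(1-t)}\;\partial_tG\,dt .
\label{K}
\end{equation}

At saturation $K=2I/3$. By Eq.~(\ref{pointwise}), $G_\infty-G$ does not decrease with $t$. It is also nonnegative, because $R\ge R_\infty$ implies $F\le1/X\le F_\infty$. Since $2\sqrt{t(1-t)}\le1$ and $G_\infty(1)=0$, we obtain $K\ge2I/3+G(1)$. At $\varphi=\pi/2$ we have $e=1+1/[u(u-i\Omega_c)]$, and a contour integration gives
\begin{equation}
G(1)=-\frac{w^4}{2}\int_{-\infty}^{\infty}\frac{du}{u(u-i\Omega_c)+w^2}
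=-\frac{\pi w^4}{\sqrt{\Omega_c^2+4w^2}} .
\end{equation}
Using $I\ge w^4$, we find $K>w^4(2/3-\pi/\Omega_c)$. Every nonzero field $\Omega_c^*$ at which the torque vanishes therefore satisfies
\begin{equation}
\boxed{\ w_0/3<\Omega_c^*<3\pi/2\ }
\label{window}
\end{equation}
To this order in the crystal anisotropy, the torque vanishes at $\Omega_c^*$ for all angles at once.

The same formulas turn Eq.~(\ref{sup}) into a simple estimate. With $|K|\le2I/3\le2/3$, the integral over $x$ gives
\begin{equation}
\frac{|\tau|}{S}\le\frac{\hbar\omega_p\sin2\theta}{12\pi^3L^2}\,\frac{\Delta_2}{\eps_L}\,
\frac{\eps_3^2}{\eps_2^2-\eps_3^2}\ln\frac{\eps_2+\eps_3}{2\eps_3}
\label{ceiling}
\end{equation}
at $T=0$, for any field and any damping.

\subsection{Temperature}

Suppose that $\chi\chi_\perp\le1$, which implies $\chi_\perp\le1$. Using $X>R\ge e_\perp$ and $t\le1$, the numerator in Eq.~(\ref{kernel}) satisfies
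\begin{align}
e_\perp(X^2-g^2t)-2\chi_\perp RX
&>X\left[e_\perp(R-g^2/R)-2\chi_\perp R\right]\nonumber\\
&=\frac XR\left[(1-\chi_\perp)R^2-e_\perp g^2\right]
\ge\frac{Xe_\perp}{R}(1-\chi\chi_\perp)\ge0 .
\end{align}
The term $n=0$ does not contribute, since $F\le1/|e|\to0$ as $u\to0$. Hence $\tau<0$ if $\chi\chi_\perp\le1$ at all $\zeta_n$ with $n\ge1$. For constant $\eps_L$ this condition reads
\begin{equation}
u_1^2\left[(u_1+\Gamma)^2+\Omega_c^2\right]\ge1,\qquad u_1=2\pi k_BT/\hbar\omega_p .
\label{hot}
\end{equation}
In particular, there is no reversal with the field when $2\pi k_BT\ge\hbar\omega_p$. Heating a clean sample in a weak field also reverses the torque.

\section{Torque with retardation}

We now allow any separation, and keep the term of order $B^2\Delta_2$. Let $\eps_1=\eps_L(1+\chi)$, $\Delta_1=\eps_L\chi\beta^2$ and $q_j^2=k^2+\eps_j\zeta^2/c^2$. For the polarizations $\sigma=p,s$, the surface admittances of the isotropic media are $Y_{jp}=\eps_j/q_j$ and $Y_{js}=c^2q_j/\zeta^2$. Define
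\begin{gather}
V_\sigma=\left[\cosh q_3L+\frac{Y_{2\sigma}}{Y_{3\sigma}}\sinh q_3L\right]^{-1},\qquad
W_\sigma=V_\sigma\left(Y_{2\sigma}\cosh q_3L+Y_{3\sigma}\sinh q_3L\right),\nonumber\\
f_\sigma=\frac{Y_{1\sigma}}{Y_{1\sigma}+W_\sigma},\qquad
h_\sigma=\frac{V_\sigma}{Y_{1\sigma}+W_\sigma}.
\end{gather}
Here $W_\sigma$ is the admittance of the gap backed by the crystal, and $V_\sigma$ is the ratio of the tangential electric fields on the two sides of the gap. In Appendix B we derive
\begin{equation}
\frac{\tau}{S}=-\frac{k_BT\sin2\theta}{32\pi}{\sum_n}'\int_0^\infty k\,dk\,
\frac{\Delta_1\Delta_2}{q_1q_2}\left(A_ph_p^2+A_sh_s^2+2A_mh_ph_s\right).
\label{ret}
\end{equation}
With $\lambda=\chi/(1+\chi)$, $\kappa=k/q_1$ and $\mu=1-\kappa^2$, the coefficients are
\begin{align}
A_p&=1-\lambda+\lambda\kappa^2\left(1+\tfrac14\mu-2f_p+\tfrac12\mu f_s\right),\nonumber\\
A_s&=1-\lambda+\lambda\kappa^2\left(\tfrac34-\tfrac12f_p\right),\label{A}\\
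A_m&=1-\lambda+\lambda\kappa^2\left(1-f_p\right).\nonumber
\end{align}
The expansion is made at $\gamma>0$, where $\beta\le\omega_c/\gamma$ is small at all frequencies. It holds for any dispersion and temperature.

Omitting the Hall component amounts to setting $A_p=A_s=A_m=1$. In that case, for $T=0$ and $c\to\infty$, the integral over $k$ gives
\begin{equation}
\frac{\tau_{\rm bir}}{S}=\frac{\hbar\sin2\theta}{64\pi^2L^2}\int_0^\infty d\zeta\,
\frac{\Delta_1\Delta_2\,\eps_3^2\,\ln(1-r_1r_2)}{(\eps_1^2-\eps_3^2)(\eps_2^2-\eps_3^2)},\qquad
r_j=\frac{\eps_j-\eps_3}{\eps_j+\eps_3}.
\end{equation}
This is Barash's formula, and it aligns the more polarizable axes. Reference~\cite{ECP} prints it with the opposite overall sign; Eq.~(\ref{half}) refers to the sign derived here. With the Hall component kept, $A_p\to1-2\lambda f_p$ as $c\to\infty$. This is the second factor of Eq.~(\ref{weakkernel}), so the two derivations agree.

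Now take constant backgrounds, $T=0$ and $\gamma\to0$. Let $\Lambda=c/(\omega_p\sqrt{\eps_L})$ be the penetration depth. The limits that follow are justified in Appendix B. For $L\ll\Lambda$ we recover the positive torque of Eq.~(\ref{weak}). For $L\gg\Lambda$, both $k$ and $\zeta/c$ are of order $1/L$. Then $q_1\to1/\Lambda$, $f_\sigma\to1$, $h_\sigma\simeq\Lambda\zeta^2V_\sigma/c^2$, and
\begin{equation}
A_{p,s}\simeq\Lambda^2\left(\eps_L\zeta^2/c^2\mp k^2/4\right),\qquad
A_m\simeq\Lambda^2\eps_L\zeta^2/c^2 .
\end{equation}
The Hall term cancels the birefringence at leading order. What remains is
\begin{equation}
\frac{\tau}{S}\simeq-\frac{\hbar\omega_c^2\Lambda^3\Delta_2\sin2\theta}{64\pi^2c^2}
\int_0^\infty\! d\zeta\int_0^\infty\frac{k\,dk}{q_2}
\left[\frac{\eps_L\zeta^2}{c^2}(V_p+V_s)^2+\frac{k^2}{4}(V_s^2-V_p^2)\right].
\label{far}
\end{equation}
By scaling, the double integral is proportional to $c/L^4$. The birefringence alone would give $L^{-2}$.

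If $\eps_2\ge\eps_3$, as for a vacuum gap, then $\eps_2q_3^2\ge\eps_3q_2^2$. This means $Y_{2p}/Y_{3p}\ge Y_{2s}/Y_{3s}$, so $V_p\le V_s$ and the torque in Eq.~(\ref{far}) is negative. \emph{The weak-field torque therefore also reverses with the separation.}

\section{Conclusions}

The Hall response changes the direction of the torque proposed in Ref.~\cite{ECP}. Close to a cold, clean semiconductor, a weak field turns the more polarizable axis of the crystal across the field. A strong field, a higher temperature or, with a vacuum gap, a large separation turns it along the field. The nonretarded torque saturates, and Eqs.~(\ref{sup}) and (\ref{sat}) give the most that a magnetic field can achieve in this geometry.

These results are for the local Drude model. The reversals were proved for constant backgrounds, while Eqs.~(\ref{torque}), (\ref{sup}) and (\ref{ret}) allow dispersion. We have bracketed the reversal field but have not proved that it is unique. For lightly doped InSb it is within the range of laboratory magnets (Appendix C). The torque is small, however, and an experiment would have to separate it from the static magnetic torque on the crystal through its dependence on $L$.

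\appendix

\section{Inequalities for the kernel}

\emph{A general bound.} Since $\chi_\perp R\le e_\perp X$, the numerator in Eq.~(\ref{kernel}) lies between $-e_\perp M$ and $e_\perp M$. Thus
\begin{equation}
|\partial_tF|\le\frac{\Delta\,e_\perp}{2RM}.
\label{abs}
\end{equation}
We have $M\ge|e|^2$, and $\Delta\le\Omega_c^2\chi\chi_\perp$ because $\eps_L(i\zeta)\le\eps_L(0)$. With Eq.~(\ref{facts}) this gives
\begin{equation}
|\partial_tF|\le\frac{\Omega_c^2}{2}\,\frac{\chi\chi_\perp}{1+\chi\chi_\perp}
\le\frac{\Omega_c^2}{2}\,\frac{\chi^2}{1+\chi^2},
\label{dom}
\end{equation}
which is integrable in $u$.

\emph{Proof of Eq.~(\ref{pointwise}).} Let $\alpha=\sqrt{e_\perp}\ge1$, so that $\chi_\perp=\alpha^2-1$. From Eq.~(\ref{eeff}),
\begin{equation}
R^2=\alpha^2(R_\infty^2+t\chi_\perp),\qquad
|e|^2=\alpha^2R_\infty^2+t\chi_\perp(1+\chi).
\end{equation}
In particular $R\ge\alpha R_\infty$. We also have $\partial_tF_\infty=\chi/[2R_\infty(\eta+R_\infty)^2]$. By Eq.~(\ref{abs}), it is enough to show that $M\ge\nu(\eta+R_\infty)^2$, where $\nu=\alpha\Delta/\chi\le\alpha$. Write
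\begin{equation}
M-\nu(\eta+R_\infty)^2=(|e|^2-\nu R_\infty^2)+2\eta(R-\nu R_\infty)-\eta^2(\nu-1).
\end{equation}
The middle term is nonnegative. For the other two,
\begin{align}
|e|^2-\nu R_\infty^2&\ge(\alpha-1)\left[\alpha R_\infty^2+t(\alpha+1)(1+\chi)\right]
\ge(\alpha-1)(1+\chi),\nonumber\\
\nu-1&=(\alpha-1)\left[1-\alpha(\alpha+1)/\chi\right]\le(\alpha-1)(1-2/\chi).
\end{align}
The difference is therefore at least $(\alpha-1)[1+\chi-\eta^2(1-2/\chi)]$. This bracket is positive for $\chi\le2$. For $\chi>2$ and $\eta\le3$ it is at least $[(\chi-4)^2+2]/\chi>0$, which completes the proof.

\emph{The sign for $\Omega_c\le w/3$.} Take constant backgrounds and $\Gamma=0$. We drop the term $-e_\perp g^2t$ in Eq.~(\ref{kernel}) and use $e_\perp X/R\le\eta+e_\perp\equiv X_0$. This gives
\begin{equation}
\partial_tF\le\frac{\Delta}{2}\,\frac{X}{M^2}\,(1+\eta-\chi_\perp).
\end{equation}
Since $|e|^2\le e_\perp e_\parallel\le(1+\beta^2)e_\perp^2$, we have $M\le(1+\beta^2)X_0^2$. Together with $M\ge X^2\ge X_0^2$, this yields
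\begin{equation}
\frac{\xi^4}{X_0^3}\le\frac{X}{M^2}\le\frac{1}{X_0^3},\qquad \xi=(1+\beta^2)^{-1/2}.
\end{equation}
We use the upper bound where $1+\eta>\chi_\perp$, and the lower bound elsewhere. Set $w^2v^2=u^2+\Omega_c^2$ and $v_0=\Omega_c/w$. Then
\[
\xi=\sqrt{1-v_0^2/v^2},\qquad \chi_\perp=\frac{1}{w^2v^2},\qquad
\Delta=\frac{\Omega_c^2}{\xi^2w^4v^4},\qquad du=\frac{w\,dv}{\xi},
\]
and we obtain
\begin{equation}
\partial_tG\le\frac{w\Omega_c^2}{2}\left[\int_1^\infty\xi^{-3}|H'(v)|\,dv-\int_{v_0}^1\xi H'(v)\,dv\right].
\end{equation}
Let $v_0\le1/3$. The first integral is at most $(9/8)^{3/2}[H(1)-H(\infty)]<0.065$. In the second, $\xi\ge3/5$ for $v\ge5/12$, and $\xi\ge4/5$ for $v\ge5/9$. Equation (\ref{H}) gives $H(5/12)=0.3387$ and $H(5/9)=0.3951$, so this integral is at least
\[
\tfrac35\left[H(\tfrac59)-H(\tfrac5{12})\right]+\tfrac45\left[H(1)-H(\tfrac59)\right]>0.074 .
\]
Hence $\partial_tG<0$ for every $t$.

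\section{Derivation of the retarded torque}

Let $\mathbf{E}$ be the decaying solution of Maxwell's equations in a half-space, with tangential value $\mathbf{E}_t$ on the surface. Write $\langle\mathbf{E}',\mathbf{E}\rangle=\int\mathbf{E}'^*\cdot\mathbf{E}\,dz$. The $2\times2$ admittance matrix $Y$ is defined by
\begin{equation}
\mathbf{E}_t'^\dagger Y\mathbf{E}_t=\frac{c^2}{\zeta^2}\langle\nabla\times\mathbf{E}',\nabla\times\mathbf{E}\rangle
+\langle\mathbf{E}',\hat\eps\,\mathbf{E}\rangle .
\label{form}
\end{equation}
An integration by parts shows that the right side depends on the test field $\mathbf{E}'$ only through $\mathbf{E}'_t$, and that $Y\mathbf{E}_t$ is proportional to $\hat{\mathbf z}\times\mathbf{H}$ at the surface.

The reflection matrices for tangential electric fields are $r_j=(Y_3+Y_j)^{-1}(Y_3-Y_j)$. With $\tilde r=r_2\exp(-2q_3L)$, the gap and the crystal have admittance $W=Y_3(1-\tilde r)(1+\tilde r)^{-1}$. It follows that
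\begin{equation}
(Y_1+Y_3)(1-r_1\tilde r)=(Y_1+W)(1+\tilde r).
\end{equation}
As in Sec.~III, only $\ln\det(Y_1+W)$ contributes to the torque.

\emph{The semiconductor.} Put $q=q_1$, $s_\varphi=\sin\varphi$ and $c_\varphi=\cos\varphi$. The unperturbed modes are $\mathbf{E}_p=(1,0,i\kappa)\exp(-qz)$ and $\mathbf{E}_s=(0,1,0)\exp(-qz)$. They satisfy
\begin{equation}
\J\mathbf{E}_p=(i\kappa s_\varphi,-i\kappa c_\varphi,-s_\varphi)\exp(-qz),\qquad
\J\mathbf{E}_s=(0,0,c_\varphi)\exp(-qz).
\end{equation}
To second order, Eq.~(\ref{tensor}) gives $\delta\hat\eps=\lambda\eps_1(\beta\J+\beta^2\J^2)$. At fixed $\mathbf{E}_t$ the field changes by $-\mathcal{G}\,\delta\hat\eps\,\mathbf{E}$. Here $\mathcal{G}$ is the inverse of $\eps_1+(c/\zeta)^2\nabla\times\nabla\times$ with zero tangential field at $z=0$. Taking an unperturbed mode as the test field in Eq.~(\ref{form}),
\begin{equation}
\delta Y_{\sigma\sigma'}=\langle\mathbf{E}_\sigma,(\delta\hat\eps-\delta\hat\eps\,\mathcal{G}\,\delta\hat\eps)\mathbf{E}_{\sigma'}\rangle .
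\label{dY}
\end{equation}

We evaluate $\mathcal{G}$ by images. The tangential components of a source $\mathbf{a}\exp(-qz)$ are continued as odd functions of $z$, and the normal component as an even function. The Fourier transform is $2(-ip\,\mathbf{a}_t,\,qa_z)/(p^2+q^2)$. With $\mathbf{Q}=(k,0,p)$, the bulk Green tensor is $(\mathbf{QQ}+\mu q^2)/[\eps_1(p^2+q^2)]$. The integrals of $p^2(p^2+q^2)^{-3}$ and $(p^2+q^2)^{-3}$ over all $p$ are $\pi/8q^3$ and $3\pi/8q^5$. Halving the result for the whole space, we find
\begin{multline}
8q\eps_1\langle\mathbf{a}\exp(-qz),\mathcal{G}\,\mathbf{a}'\exp(-qz)\rangle\\
=(a_z-i\kappa a_x)^*(a'_z-i\kappa a'_x)+\mu\left(\mathbf{a}_t^*\cdot\mathbf{a}'_t+3a_z^*a_z'\right).
\end{multline}
Since $\J^\dagger=-\J$, the first- and second-order parts of Eq.~(\ref{dY}) in the basis $(p,s)$ are
\begin{align}
Y^{(1)}&=\frac{i\lambda\eps_1\beta\kappa}{q}
\begin{pmatrix}s_\varphi&-c_\varphi/2\\-c_\varphi/2&0\end{pmatrix},\\
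Y^{(2)}&=\frac{\Delta_1}{2q}\left[
\begin{pmatrix}-\kappa^2-s_\varphi^2&s_\varphi c_\varphi\\ s_\varphi c_\varphi&-c_\varphi^2\end{pmatrix}
+\frac\lambda4
\begin{pmatrix}\mu\kappa^2+\mu(\mu+3)s_\varphi^2&-4\mu s_\varphi c_\varphi\\
-4\mu s_\varphi c_\varphi&(1+3\mu)c_\varphi^2\end{pmatrix}\right].
\end{align}
The polarizations mix unless $\mathbf{k}$ is perpendicular to the field.

Let $Z$ be the unperturbed value of $(Y_1+W)^{-1}$, namely $Z=(q/\eps_1)\,\mathrm{diag}(f_p,\mu f_s)$. The term of order $B^2$ in $(Y_1+W)^{-1}$ is $-Z\Sigma Z$, where $\Sigma=Y^{(2)}-Y^{(1)}ZY^{(1)}$. We have
\begin{equation}
-Y^{(1)}ZY^{(1)}=\frac{\Delta_1\lambda\kappa^2}{2q}
\begin{pmatrix}2f_ps_\varphi^2+\mu f_sc_\varphi^2/2&-f_ps_\varphi c_\varphi\\
-f_ps_\varphi c_\varphi&f_pc_\varphi^2/2\end{pmatrix}.
\end{equation}
Adding $Y^{(2)}$ and omitting terms independent of $\varphi$ gives
\begin{equation}
\Sigma=\frac{\Delta_1}{2q_1}
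\begin{pmatrix}A_pc_\varphi^2&A_ms_\varphi c_\varphi\\A_ms_\varphi c_\varphi&A_ss_\varphi^2\end{pmatrix},
\end{equation}
with the coefficients of Eq.~(\ref{A}).

\emph{The crystal.} By the first-order part of Eq.~(\ref{dY}), the anisotropy adds to $W$ the angle-dependent term $\delta W=(\Delta_2/2q_2)\,\mathbf{m}\mathbf{m}^T$, where $\mathbf{m}=(V_p\cos\psi,V_s\sin\psi)$. The change of $\ln\det(Y_1+W)$ is $\mathrm{Tr}[(Y_1+W)^{-1}\delta W]$. Its part linear in $B$ is imaginary and does not contribute. Its part of order $B^2$ is $-\mathrm{Tr}(Z\Sigma Z\,\delta W)$.

The angular averages of $c_\varphi^2\cos^2\psi$, $s_\varphi^2\sin^2\psi$ and $s_\varphi c_\varphi\sin\psi\cos\psi$ all equal $\frac18\cos2\theta$, up to constants. The average of the logarithm therefore depends on $\theta$ through
\[
-\frac{\Delta_1\Delta_2\cos2\theta}{32q_1q_2}\left(A_ph_p^2+A_sh_s^2+2A_mh_ph_s\right).
\]
Inserting this in Eq.~(\ref{free}) and differentiating gives Eq.~(\ref{ret}).

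\emph{The limits.} Take constant backgrounds, and let $C$ denote constants that depend only on them. We have $|A_{p,s,m}|\le C$, $k\le q_2$, and
\[
h_\sigma\le\frac{2q_1}{\eps_1}\exp(-q_3L),\qquad
q_1\le Cq_3+\frac1\Lambda,\qquad
\frac{\Delta_1}{\eps_1^2}\le\frac{\Omega_c^2}{\eps_L(1+u^2)^2}.
\]
The integrand of Eq.~(\ref{ret}) is thus at most $C\Omega_c^2(q_3+\Lambda^{-1})\exp(-2q_3L)/(1+u^2)^2$. Dominated convergence allows the limit $\gamma\to0$, and also the limit $L/\Lambda\to0$ at fixed $kL$ and $u$. For $\gamma=0$ we have in addition $1-\lambda\le\eps_L\Lambda^2\zeta^2/c^2$ and $\kappa\le k\Lambda$, so that $|A_{p,s,m}|\le C\Lambda^2q_3^2$. This allows the limit $L/\Lambda\to\infty$ at fixed $kL$ and $\zeta L/c$, which gives Eq.~(\ref{far}).

\section{Values for indium antimonide}

We take the parameters of Ref.~\cite{ECP}: $\eps_L=15.8$, $m=0.014m_0$, $n_e=2\times10^{16}$~cm$^{-3}$ and $\Gamma=0.01$. Then $\omega_p=1.7\times10^{13}$~s$^{-1}$, $\Lambda\approx4.4$~$\mu$m and $\hbar\omega_p/2\pi k_B\approx21$~K. The value $\Omega_c=1$ corresponds to $1.35$~T. The conversion in the Appendix of Ref.~\cite{ECP} uses the unscreened plasma frequency, and differs from this one by a factor $\sqrt{\eps_L}$.

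For the crystal we take $\eps_a=\eps_c=8.5$ and $\eps_b=8.0$, which are representative static values for calcite, and we assume a vacuum gap. Then $w_0=0.81$, so the conditions $\eta\le3$ and $\Gamma\le w_0/4$ are easily met. In the collisionless limit, Eq.~(\ref{window}) places the reversal between $0.36$ and $6.4$~T. At $L=100$~nm, Eq.~(\ref{ceiling}) gives $|\tau|/S<4\times10^{-13}$~N/m for every field. These figures leave out phonon dispersion. They also leave out spatial dispersion, which matters when $L$ approaches $v_F/\omega_p\approx40$~nm, where $v_F$ is the Fermi velocity.

\end{document}
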